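\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}

\title[Big stratified bundles]{Big stratified bundles and lifting to characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

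\subjclass[2010]{14G17, 14F35, 14J60, 11G09}

\keywords{Stratified bundles, fundamental group, factorization theorems, shtukas}

\begin{abstract}
It is proved that if a smooth projective variety in characteristic $p$ lifts to characteristic zero and carries a big stratified bundle of rank $r$ with almost simple monodromy, then its dimension is at most $(r-1)(r+2)/2$. Over any algebraically closed field of characteristic $p$ other than $\overline{\FF}_p$, there is no such bound without the lifting hypothesis, even for $r=2$.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p>0$ and a smooth projective variety $X$ over $k$. Since the work of Gieseker \cite{Gi}, stratified bundles on $X$ have been studied as counterparts of complex local systems. Analogues of the theorems of Malcev and Grothendieck were proved in \cite{EM}, \cite{ES} and \cite{SZ}.

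Complex local systems also satisfy factorization theorems. A non-rigid local system with Zariski dense monodromy in $\SL_2$ comes from an orbifold curve (\cite{Si1}, \cite{CS}). In \cite{Zu1}, \cite{Zu2} and \cite{Ka} this is extended to other almost simple groups, the curve being replaced by a variety whose dimension is bounded in terms of the group. In particular, on a variety of large dimension such a local system has finite monodromy along a covering family of subvarieties of positive dimension. We ask whether stratified bundles behave in the same way.

A stratified bundle $\cE$ on $X$ will be called \emph{potentially trivial} on a closed subvariety $Z$ if its pullback along some surjection $Y\to Z$, with $Y$ a smooth projective variety, is trivial. We call $\cE$ \emph{big} if some point of $X$ lies on no such $Z$ of positive dimension. We say that $X$ \emph{lifts to characteristic zero} if it is the special fiber of a smooth projective scheme over a complete discrete valuation ring of characteristic zero; the ring may be ramified. Put
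$$
c(r)\,=\,\frac{(r-1)(r+2)}{2}.
$$
Our results are the following two theorems.

\begin{theorem}\label{main}
Assume that $X$ lifts to characteristic zero. Let $\cE$ be a stratified bundle of rank $r$ on $X$ whose monodromy group has almost simple identity component. Then every point of $X$ lies on a closed subvariety of codimension at most $c(r)$ on which $\cE$ is potentially trivial. In particular, if $\cE$ is big, then $\dim X\le c(r)$.
\end{theorem}

Note that there is no condition on $p$, and no non-rigidity hypothesis. The theorem applies to all varieties of bounded degree in a fixed projective space once $p$ is large (see Corollary \ref{degree}).

\begin{theorem}\label{counter}
Assume that $k$ is not algebraic over $\FF_p$. For every $n\ge 1$ there is a smooth projective variety of dimension $n$ over $k$ with a big stratified bundle of rank two whose monodromy group has identity component $\SL_2$.
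\end{theorem}

So the answer is negative in general and positive for varieties that lift. We do not decide the case of varieties over $k=\overline{\FF}_p$ that do not lift, and we do not claim that $c(r)$ is optimal.

The proof of Theorem \ref{main} has two ingredients. The first is the method of Esnault and Mehta \cite{EM}, in the form given to it in \cite{Su} and \cite{SZ}, which approximates $\cE$ by Frobenius periodic bundles using a theorem of Hrushovski. We assemble these bundles into one unbounded representation of the topological fundamental group of the lift, over a local field of characteristic $p$ (Proposition \ref{betti}).

The second is a dimension bound for such representations (Proposition \ref{top}). A sharper bound, the rank of the group, is stated in \cite{Ka} and \cite{Zu2}. It depends on a Lefschetz theorem for several holomorphic one-forms at once; compare \cite{Ey} and \cite[Theorem 4.19]{DYK}, where related statements are proved under additional hypotheses. We give an independent proof of the weaker bound, valid for local fields of any characteristic, which uses one form at a time.

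The varieties in Theorem \ref{counter} come from the proper moduli stacks of shtukas studied by Lau \cite{Lau}. On curves, a family of bundles fixed by a power of Frobenius was found by Laszlo \cite{Las}, and it was used to produce stratified bundles in \cite{EL}.

\section{Stratified bundles and periodic points}

Varieties are irreducible, and points are closed points. The absolute Frobenius morphism of any scheme is denoted by $F$. A stratified bundle $\cE=(E_n)_{n\ge0}$ is a sequence of vector bundles with isomorphisms $F^*E_{n+1}\cong E_n$. We use the following facts for a smooth projective variety $X$ with a base point $x$.

\begin{enumerate}
\item[(a)] If $E_n$ is trivial for infinitely many $n$, then $\cE$ is trivial \cite{Gi}.

\item[(b)] The monodromy group $G\subset\GL(E_{0,x})$ is reduced. The quotient $G/G^\circ$ defines a finite \'etale cover of $X$, on which $\cE$ has monodromy group $G^\circ$ (see \cite{Sa}).

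\item[(c)] The Chern classes of $E_n$ are numerically trivial. For some $n_0$, the stratified bundle $(E_n)_{n\ge n_0}$ is an iterated extension of stratified bundles all of whose terms are $\mu$--stable of degree zero \cite[Section 2]{EM}. So if $\cE$ is irreducible, then $E_n$ is $\mu$--stable for large $n$.
\end{enumerate}

A stable bundle of degree zero with a nonzero section is $\cO_X$. Hence (c) implies that $H^0(X,E_n)\to E_{n,x}$ is injective for large $n$.

The next lemma is the usual lifting of periodic points from a finite field (compare \cite{Fa}).

\begin{lemma}\label{periodic}
Let $Z$ be a variety over $k$, let $U\subset Z$ be a dense open subset, and let $\Psi:U\to Z$ be a dominant morphism with $d\Psi=0$. Then the periodic points of $\Psi$ are dense in $Z$.
\end{lemma}

\begin{proof}
Since $U$ may be shrunk, it is enough to find one periodic orbit in $U$, and we may assume that $Z$ is smooth. Spread out $Z$, $U$ and $\Psi$ over an $\overline{\FF}_p$--variety $S$. We may assume that the model of $Z$ is smooth over $S$ with geometrically irreducible fibers, that $\Psi$ is dominant on each fiber, and that its relative differential vanishes.

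Take a closed fiber $(Z_s,U_s,\Psi_s)$; it is defined over some $\FF_q$. By the theorem of Hrushovski (\cite{Hr}, \cite[Theorem 0.1]{Va}), there are $z\in U_s(\overline{\FF}_p)$ and $j\ge1$ with $\Psi_s(z)=\mathrm{Fr}_q^j(z)$. So the orbit of $z$ stays in $U_s$ and is periodic, say of period $m$. As $d\Psi=0$, the fixed scheme of $\Psi^m$ is \'etale over $S$. It is nonempty, so it meets the generic fiber.
\end{proof}

\begin{proposition}\label{betti}
Let $\cE$ be a stratified bundle on $X$. Assume that, in some basis of $E_{0,x}$, its monodromy group is a split connected almost simple subgroup $G\subset\GL_r$ defined over $\FF_p$ and acting irreducibly. Let $\Gamma\to\pi_1^{et}(X,x)$ be a homomorphism with dense image, where $\Gamma$ is finitely generated.

Then there are a local field $K$ of characteristic $p$, a homomorphism $\rho:\Gamma\to G(K)$ with Zariski dense and unbounded image, and a set $P$ of continuous homomorphisms $\pi_1^{et}(X,x)\to G(\overline{\FF}_p)$ with finite images, such that the following two statements hold:
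\begin{enumerate}
\item Every $\sigma\in P$ is trivial on $\ker\rho$.

\item Let $f:Y\to X$ be a morphism from a smooth projective variety. If every $\sigma\in P$ is trivial on $\pi_1^{et}(Y)$, then $f^*\cE$ is trivial.
\end{enumerate}
\end{proposition}

\begin{proof}
By Tannaka duality, $\cE$ comes from $G$--torsors $P_n$, pointed over $x$, with $F^*P_{n+1}\cong P_n$. A $G$--module $W$ over $\FF_p$ corresponds to the stratified bundle $(P_n\times^GW)_n$. Let $\beta_n$ be the frame of $E_n$ at $x$ given by the base point of $P_n$.

\emph{Step 1: periodic points.} The pairs $(E,\beta)$, where $E$ is a $\mu$--stable bundle with the Hilbert polynomial of $\cO_X^{\oplus r}$ and $\beta$ is a frame at $x$, have a fine moduli scheme $\cR$ of finite type \cite[Theorem 2.3]{Su}. Pulling back the universal family $\mathcal U$ by the absolute Frobenius of $X\times\cR$ defines a $k$--morphism $\Phi$ from an open subscheme of $\cR$ to $\cR$. The Frobenius of $X\otimes k[\epsilon]$ factors through $X$, so $d\Phi=0$.

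For large $n$ we have $z_n:=(E_n,\beta_n)\in\cR$ and $\Phi(z_{n+1})=z_n$. The closures of the sets $\{z_n\mid n\ge m\}$ stabilize as $m$ grows. The map $\Phi$ induces a dominant rational self-map of the stable closure, so it permutes the irreducible components. Let $N$ be one of them. Every dense open subset of $N$ contains $z_n$ for infinitely many $n$. By Lemma \ref{periodic}, applied to a power of $\Phi$, the periodic points are dense in $N$.

\emph{Step 2: a $G$--torsor.} As $G$ has no nontrivial characters, it is the scheme-theoretic stabilizer of a vector $w$ in a $\GL_r$--module $W'$ over $\FF_p$. On a dense open subset $N^\circ\subset N$, the direct image of the associated bundle $W'(\mathcal U)$ is locally free and commutes with base change, and its evaluation at $x$ has constant rank. At $z_n$, for large $n$, this evaluation is injective and its image contains $w$. Hence $W'(\mathcal U)$ has a unique section $s$ on $X\times N^\circ$ with value $w$ along $x$.

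Over these $z_n$, the section $s$ takes values in the orbit $\GL_r/G$ of $w$. This is a constructible condition, so it holds everywhere after shrinking $N^\circ$. Thus $s$ defines a $G$--torsor $\cP$ on $X\times N^\circ$, and $\cP_{z_n}=P_n$ for all large $n$ with $z_n\in N^\circ$.

A periodic point $z\in N^\circ$ is the framed bundle associated to a representation $\sigma_z:\pi_1^{et}(X,x)\to\GL_r(\overline{\FF}_p)$ with finite image \cite{LS}. The existence of $s$ shows that $\sigma_z$ fixes $w$. So $\sigma_z$ takes values in $G$, and $\cP_z$ is induced from $\sigma_z$.

\emph{Step 3: the representation.} The scheme $\Hom(\Gamma,G)$ over $\overline{\FF}_p$ has finitely many irreducible components. So one of them, say $R$, contains $\sigma_z|_\Gamma$ for a set of periodic points $z$ which is dense in $N$. Let $P$ consist of these $\sigma_z$. Give $R$ its reduced structure, choose a model over a finite field, and let $L$ be the function field of this model. The tautological homomorphism $\rho:\Gamma\to G(L)$ satisfies (1).

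In the situation of (2), the set of $z\in N$ for which $f^*\mathcal U_z$ is trivial is constructible and dense. It therefore contains $z_n$ for infinitely many $n$, and (2) follows from (a).

\emph{Step 4: Zariski density.} Let $W$ be an irreducible $G$--module; it is defined over $\FF_p$. Suppose that $W\otimes\overline L$ is reducible under $\rho$. Reducibility is a closed condition on $R$, so $W$ is reducible under every $\sigma\in P$. Hence $\cP_z\times^GW$ fails to be $\mu$--stable for a dense set of $z$. This is impossible, because $\mu$--stability is open, and by (c) it holds at $z_n$ for large $n$.

So the Zariski closure $H\subset G_{\overline L}$ of $\rho(\Gamma)$ acts irreducibly on every irreducible $G$--module. In particular, $H^\circ$ is reductive. Let $u$ and $u'$ be the numbers of positive roots of $G$ and $H^\circ$. The first Frobenius twist of the $n$--th Steinberg module has its weights in the root lattice. It is therefore an irreducible $G$--module, of dimension $p^{nu}$, with weights of size $O(p^n)$. Clifford's theorem and Weyl's dimension formula give $p^{nu}=O(p^{nu'})$, so $u'\ge u$. Two opposite maximal unipotent subgroups of $H^\circ$ are then maximal unipotent subgroups of $G$ with trivial intersection. These generate $G$, so $H=G$.

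\emph{Step 5: unboundedness.} An absolutely irreducible linear group with finitely many traces is finite. So some trace $\tau\in L$ of $\rho$ is transcendental over $\FF_p$. Extend $\tau$ to a transcendence basis of $L$, and send this basis to algebraically independent elements of $\FF_p((z))$, with $\tau\mapsto z^{-1}$. This extends to an embedding of $L$ in a finite extension $K$ of $\FF_p((z))$, and $\rho(\Gamma)$ is unbounded in $G(K)$.
\end{proof}

\section{The case of liftable varieties}

The proof of the following statement is postponed to Section \ref{toppf}.

\begin{proposition}\label{top}
Let $M$ be a smooth complex projective variety with $\dim M>c(r)$, and let $K$ be a non-archimedean local field. Let $G\subset\SL_r$ be a connected, absolutely almost simple and absolutely irreducible subgroup over $K$. Let $\rho:\pi_1(M)\to G(K)$ have Zariski dense and unbounded image, and let $\Sigma\subset M$ be a countable union of proper closed subvarieties.

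Then there are a smooth projective variety $Y$ with $\dim Y\ge\dim M-c(r)$ and a morphism $f:Y\to M$, generically finite onto its image, such that $f(Y)\not\subset\Sigma$ and $\rho$ is trivial on $\pi_1(Y)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
A finite \'etale cover of $X$ again lifts. So by (b) we may assume that the monodromy group is connected. Let $\cE'$ be a nontrivial composition factor of $\cE$. Its monodromy group is the quotient of that of $\cE$ by a finite subgroup scheme. So wherever $\cE'$ is trivial, $\cE$ has finite monodromy and becomes trivial on a finite \'etale cover. We may therefore replace $\cE$ by $\cE'$. Irreducible representations of split semisimple groups are defined over $\FF_p$, so the hypotheses of Proposition \ref{betti} on $\cE$ now hold. We may also assume that $\dim X>c(r)$.

Let $\cX$ be a lift of $X$ over a complete discrete valuation ring $O$, and let $\Omega$ be an algebraic closure of the fraction field of $O$. The variety $\cX_\Omega$ has a model $X_0$ over a countable algebraically closed field $k_0\subset\Omega$. Embed $k_0$ in $\CC$, and put $M=X_0\otimes_{k_0}\CC$. Specialization gives a homomorphism
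$$
\Gamma:=\pi_1(M)\,\longrightarrow\,\pi_1^{et}(X)=\pi_1^{et}(\cX)
$$
with dense image \cite[Exp. X]{SGA}. Let $\rho$ and $P$ be as in Proposition \ref{betti}. Each $\sigma\in P$ defines a finite \'etale cover $\cX_\sigma\to\cX$, whose fiber over $\Omega$ descends to $X_0$.

Apply Proposition \ref{top}, with $\Sigma$ the union of all proper closed subvarieties defined over $k_0$. We obtain $f:Y\to M$ and a point $y\in Y$ such that $f(y)$ is generic over $k_0$. By Proposition \ref{betti}(1), all the covers given by $P$ split over $Y$.

Let $x\in X$ be any point. By Baire's theorem, $x$ has a lift $\xi\in\cX(O)$ which is generic over $k_0$. The triple $(Y,f,y)$ is defined over a countable algebraically closed field $k_1\supset k_0$. As $\Omega$ is uncountable, there is a $k_0$--embedding $k_1\to\Omega$ that takes $f(y)$ to $\xi$. Hence we may regard $(Y,f,y)$ as defined over a finite extension $K'$ of the fraction field of $O$, with $f(y)=\xi$. Each $f^*\cX_\sigma$ is geometrically split. Its fiber over $y$ is split over $K'$, because $O$ is strictly henselian. So $f^*\cX_\sigma$ is split over $K'$.

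Let $O'$ be the ring of integers of $K'$. Let $\mathcal Y$ be the normalization, in the function field of $Y$, of the closure of $f(Y)$ in $\cX_{O'}$. It is finite over $\cX_{O'}$ and flat over $O'$. Since $\mathcal Y$ is normal, all the $\cX_\sigma$ split over it. Its special fiber has pure dimension $\dim Y$ and contains a point over $x$. Take a component through this point, and a smooth projective alteration $Y_1$ of that component \cite{dJ}. By Proposition \ref{betti}(2), the pullback of $\cE$ to $Y_1$ is trivial. The image of $Y_1$ in $X$ is the required subvariety.
\end{proof}

\begin{corollary}\label{degree}
Given $m$ and $d$, there is $p_0$ such that for $p\ge p_0$ the conclusion of Theorem \ref{main} holds, in every rank, for all smooth subvarieties of $\mathbb P^m_k$ of degree at most $d$.
\end{corollary}

\begin{proof}
These subvarieties are parametrized by an open subscheme $\mathcal H$ of the Hilbert scheme which is of finite type over $\ZZ$. It is flat over $\ZZ$ away from finitely many primes. For any other $p$, the complete local ring of $\mathcal H\otimes W(k)$ at a $k$--point is flat over $W(k)$, so it has a quotient which is a domain, finite and flat over $W(k)$. The subvariety lifts over the normalization of this domain.
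\end{proof}

\section{Proof of Theorem \ref{counter}}

Choose an even integer $l\ge n$, and let $q$ be a large power of $p$. On $T=\mathbb P^1_{\FF_q}$ choose a set $R$ of rational points, of even cardinality greater than $l$. Let $D$ be the quaternion algebra over $\FF_q(T)$ ramified exactly at $R$, and let $\cD$ be a maximal order in $D$ on $T$.

For an $\FF_q$--scheme $S$, let $\tau$ be the product of the $q$--power Frobenius of $S$ and the identity of $T$. A \emph{shtuka} over $S$ with legs $x_1,\dots,x_l:S\to T\setminus R$ is a chain
$$
\cM=\cM_0\subset\cM_1\supset\cM_2\subset\cdots\supset\cM_l\cong\tau^*\cM
$$
of locally free right $\cO_S\boxtimes\cD$--modules of rank one, in which the $i$--th quotient is locally free of rank two on the graph of $x_i$. We also require that $\cM$ have the same degree as $\cD$ on each fiber. The shtukas form a Deligne--Mumford stack, smooth of relative dimension $l$ over $(T\setminus R)^l$. Since $|R|>l$, it is proper over $(T\setminus R)^l$; see \cite[Theorem A]{Lau}.

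The stack is nonempty: when $x_1=x_2$, $x_3=x_4$ and so on, one can take $\cM_i=\cO_S\boxtimes\cD$ for all even $i$. So all of its fibers are nonempty. Fix distinct legs $x_1,\dots,x_l\in T(\FF_q)\setminus R$. By Chow's lemma and \cite{dJ}, there is a smooth projective geometrically irreducible variety $X_0$ of dimension $n$, over a finite field $\FF_Q\supset\FF_{q^2}$, with a morphism to the corresponding fiber that is quasi-finite on a dense open subset $U_0$. Let $X$ and $U$ be the base changes to $k$.

The algebra $D$ splits over $\FF_{q^2}$. So on a dense open subset $T'\subset T_{\FF_Q}$, not containing any leg, $\cD$ is a matrix algebra. There the pullback of the universal module is $\cM=\cV^{\oplus2}$, where $\cV$ is a bundle of rank two on $X_0\times T'$. Iterating the shtuka structure gives
\begin{equation}\label{fixed}
(\mathrm{Fr}_Q\times\mathrm{Id}_{T'})^*\cV\,\cong\,\cV .
\end{equation}

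Choose $t\in T'(k)$ which is not algebraic over $\FF_p$, and put $t_j=t^{1/Q^j}$. Write $Q=p^a$. By \eqref{fixed} we have $(F^a)^*\cV_{t_{j+1}}\cong\cV_{t_j}$ on $X$. So there is a stratified bundle $\cE$ on $X$ with $E_{aj}=\cV_{t_j}$.

\begin{lemma}\label{nontriv}
Let $C\to X$ be a nonconstant morphism from a smooth projective curve, whose image meets $U$. Then $\cV_y|_C$ is trivial for only finitely many $y\in T'(k)$.
\end{lemma}

\begin{proof}
Suppose not. We may enlarge $k$ so that it is uncountable. By constructibility, $\cM$ is trivial as a vector bundle on $C\otimes_k k(T)$. Let $\mathbb M$ be its space of sections there. The shtuka structure induces a bijection $\varphi$ of $\mathbb M$, semilinear for the $q$--power map of $k$.

For $c\in C(k)$, the generic fiber of $\cM_c$ is identified with $\mathbb M$. The shtuka at $c$ is determined by the lattices $\Lambda_{c,y}$ that $\cM_c$ defines in the completions $\widehat{\mathbb M}_y$, for $y\in T(k)$. The set $B$ of points $y$ at which $\Lambda_{c,y}$ depends on $c$ is finite. We show that for $y\in B$ there are only countably many possibilities for $\Lambda_{c,y}$.

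Suppose first that $y$ is not a leg. Then $\varphi(\Lambda_{c,y})=\Lambda_{c,y^q}$, so $y^q$ is again a point of $B$ which is not a leg. Hence $y^{q^e}=y$ for some $e$, and $\varphi^e(\Lambda_{c,y})=\Lambda_{c,y}$. By Lang's theorem, such a lattice is generated by a lattice in the fixed space of $\varphi^e$. That space is finite dimensional over a local field, so it has countably many lattices.

Now let $y$ be a leg. By Morita equivalence, we have to count the lattices $\Lambda$ in a two-dimensional space over $k((z))$ such that $\psi\Lambda\subset\Lambda$ has colength one, where $\psi=\varphi^{\pm1}$. Such a lattice is the direct sum of a part on which $\psi$ is bijective and a part on which $\psi$ is topologically nilpotent. The subspaces spanned by these parts do not depend on $\Lambda$. If both are lines, there are countably many $\Lambda$. Otherwise $\psi$ is topologically nilpotent, and $\psi^2\Lambda=z\Lambda$. Given a second such lattice $\Lambda'$, take $j$ maximal with $\Lambda'\subset\psi^j\Lambda$, and take $v\in\Lambda'\setminus\psi^{j+1}\Lambda$. Then $v,\psi v$ is a basis of $\psi^j\Lambda$, so $\Lambda'=\psi^j\Lambda$.

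It follows that infinitely many points of $C$ give isomorphic shtukas. This contradicts the quasi-finiteness on $U$.
\end{proof}

The points $t_j$ are distinct. So by Lemma \ref{nontriv}, $\cE$ is not potentially trivial on any subvariety of positive dimension that meets $U$. Hence $\cE$ is big. It remains to find the identity component of its monodromy group $G$.

Let $\pi=\mathrm{Fr}_Q\otimes\mathrm{Id}_k$ be the $k$--linear Frobenius of $X$. By \eqref{fixed}, $\pi^*\cV_t\cong\cV_t$. The endomorphism $\pi^*-1$ of $\mathrm{Pic}^0(X)_{\rm red}$ is an isogeny, so the numerically trivial line bundle $\det\cV_t$ has finite order. The bundles $\det\cV_{t_j}$ are conjugate to it under automorphisms of $k$, so they have the same order. By (a), a tensor power of $\det\cE$ is trivial. Thus $G^\circ\subset\SL_2$.

Suppose that $G^\circ\ne\SL_2$. Then $G^\circ$ is solvable. By (b), there is a curve $C\to X$ as in Lemma \ref{nontriv}, defined over a finite field, on which $\cV_t$ is an extension of two line bundles $L_1,L_2$ of degree zero. A power of the $k$--linear Frobenius of $C$ fixes $\cV_t|_C$, so a further power fixes $L_1$ and $L_2$. As before, they have finite order. Choose a finite cover $C'\to C$, defined over $\overline{\FF}_p$, which first trivializes $L_1$ and $L_2$ and then kills $H^1$ of the structure sheaf. Then $\cV_t|_{C'}$ is trivial. So $\cV_y|_{C'}$ is trivial for every conjugate $y$ of $t$ over $\overline{\FF}_p$, which contradicts Lemma \ref{nontriv}. This proves Theorem \ref{counter}.

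\section{Proof of Proposition \ref{top}}\label{toppf}

Put $V=K^r$, and normalize the absolute value so that $\log|K^\times|=\ZZ$. Ultrametric norms on $V$ are written additively, as $\nu=\log\|\cdot\|$. Any two norms have a common orthogonal basis, and the norms of determinant zero form the building of $\SL_r(K)$ \cite{GI}. A norm induces norms on the exterior powers of $V$. If $w$ and $w'$ are decomposable and represent complementary subspaces, then $\nu(w\wedge w')\le\nu(w)+\nu(w')$, with equality exactly when the subspaces are orthogonal.

Let $\omega_1,\dots,\omega_r$ be holomorphic one-forms on a complex manifold. A family of norms $(\nu_y)$ is \emph{split} on an open set if there is a basis $e_1,\dots,e_r$ of $V$ which is orthogonal for all $y$ in that set and satisfies $d\,\nu_y(e_a)=\re\omega_a$ there.

Since $\rho$ is irreducible, it fixes no point at infinity of the building. So there is an equivariant harmonic map from the universal cover of $M$ to the building (\cite{GS}, \cite{KS}). By \cite[Sections 6 and 7]{GS}, it is locally Lipschitz, and outside a closed set of Hausdorff codimension at least two it is locally a pluriharmonic map to an apartment. The $(1,0)$--parts of the differentials of its coordinates become single-valued holomorphic forms on a spectral cover (see \cite{Ka}, \cite{Ey}, and \cite[Section 5]{BKT} in positive characteristic). Resolving the singularities of this cover, we obtain:
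\begin{itemize}
\item a smooth projective variety $Z$ with a generically finite surjection $Z\to M$;
\item holomorphic one-forms $\omega_1,\dots,\omega_r$ on $Z$;
\item a closed set $S\subset Z$ of real Hausdorff codimension at least two;
\item a continuous equivariant family of norms $(\nu_y)$ on the universal cover of $Z$, which is split near every point not lying over $S$.
\end{itemize}

The monotone paths in the next proof are the non-critical paths of \cite{KNPS}.

\begin{lemma}\label{regular}
Let $z$ be a point such that $\omega_a(z)\ne\omega_b(z)$ whenever $\omega_a\ne\omega_b$. Then $(\nu_y)$ is split near $z$.
\end{lemma}

\begin{proof}
Work in a small coordinate ball around $z$, and let $h_a$ be a primitive of $\re\omega_a$. After renumbering, there is a nonempty open cone $\mathcal C$ of real directions such that, for $a<b$, the function $h_a-h_b$ is either constant or strictly increasing along every segment with direction in $\mathcal C$. Put $H_j=h_1+\dots+h_j$, and for two norms put
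$$
d_j(\nu,\nu')\,=\,\sup\{\nu'(w)-\nu(w)\mid 0\ne w\in\textstyle\bigwedge^jV\}.
$$
In a common orthogonal basis, this is the sum of the $j$ largest numbers $\nu'(e_a)-\nu(e_a)$. We claim that
\begin{equation}\label{dist}
d_j(\nu_y,\nu_{y'})\,=\,H_j(y')-H_j(y)\qquad\text{if } y'-y\in\mathcal C .
\end{equation}

Almost every segment misses $S$, so by continuity we may assume that $[y,y']$ does. Locally on this segment, $\nu(w)-H_j$ is a maximum of finitely many functions, each of which is constant or strictly decreasing. So it is non-increasing, and if it is constant on some interval, then it stays constant afterwards. The first property gives the inequality $\le$ in \eqref{dist}. The second gives equality, when $w$ is the wedge of the first $j$ vectors of a splitting basis near $y$.

Choose a small $v\in\mathcal C$ and put $y^\pm=z\pm v$. By \eqref{dist}, there is a basis $e_a$, orthogonal at both $y^+$ and $y^-$, such that $\nu_{y^\pm}(e_a)=h_a(y^\pm)$ after adding constants to the $h_a$. For $y$ near $z$, both $y-y^-$ and $y^+-y$ lie in $\mathcal C$. From \eqref{dist} and the identity $d_{r-j}(\nu',\nu)=d_j(\nu,\nu')-d_r(\nu,\nu')$ we get
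$$
\nu_y(e_1\wedge\dots\wedge e_j)\le H_j(y),\qquad
\nu_y(e_{j+1}\wedge\dots\wedge e_r)\le H_r(y)-H_j(y).
$$
Also $\nu_y(e_1\wedge\dots\wedge e_r)=H_r(y)$. So both inequalities are equalities, and the two subspaces are orthogonal, for every $j$. Hence the basis is orthogonal for $\nu_y$, and $\nu_y(e_a)=h_a(y)$.
\end{proof}

Let $\eta$ be a holomorphic one-form on a smooth complex projective variety $Y$. Let $A_\eta$ be the quotient of the Albanese variety by the largest abelian subvariety on which $\eta$ vanishes, and let $q_\eta:Y\to A_\eta$ be the induced map. The form $\eta$ is pulled back from $A_\eta$, and $q_\eta$ contracts every subvariety on which $\eta$ restricts to zero. In particular, the zero locus of $\eta$ has finite image in $A_\eta$.

The following lemma is a variant of Simpson's Lefschetz theorem \cite{Si2}.

\begin{lemma}\label{lefschetz}
Assume that $\dim q_\eta(Y)\ge2$ and that the periods of $\re\eta$ form a discrete group. Let $g$ be a primitive of $\eta$ on the universal cover, and put $Y_t=\{\re g\ge t\}$. Then $H^1(Y_s,Y_t;B)=0$ for all $s<t$ and every abelian group $B$.
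\end{lemma}

\begin{proof}
Given a $B$--torsor on $Y_s$, we show that any section over $Y_t$ extends uniquely to $Y_s$. The function $\re g$ descends to a proper real analytic function on an infinite cyclic cover of $Y$. So for each $u$, the set $Y_u$ is a deformation retract of $Y_{u'}$ for all $u'<u$ close to $u$. Also, $\{\re g>u\}$ is dense in $Y_u$. By continuous induction on $u$, it is enough to show that for $u\ge s$, a section over $\{\re g>u\}$ extends near every point $z$ with $\re g(z)=u$.

Write $g-g(z)=\phi^m$ near $z$, where the germ $\phi$ is not a proper power. The Milnor fiber of $\phi$ is connected \cite[Chapter 3]{Di}. So in a small Milnor tube, on which the torsor is trivial, the set $\{\re g>u\}$ has $m$ connected components, namely the inverse images under $\phi$ of $m$ sectors. As $\phi$ is open, each of them accumulates at every point of $\{\phi=0\}$. So the section extends near a given point of $\{\phi=0\}$ if and only if it has the same value on all $m$ components. Therefore the set of points near which it extends is open and closed in the level set $\{g=g(z)\}$. This set contains the points where $\eta\ne0$, because $m=1$ there.

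It remains to join $z$ to such a point inside the level set. Let $Y\to W\to A_\eta$ be the Stein factorization, and let $w\in W$ be the image of $z$. Near $w$, the form $\eta$ has a primitive defined on $W$. Since $\dim W\ge2$, the level set of this primitive has positive dimension at $w$. So a small connected neighborhood of $w$ in it contains points outside the finite image of the zero locus of $\eta$. The inverse image of this neighborhood in $Y$ is a connected analytic set, hence path connected. Lifting a path in it completes the proof.
\end{proof}

\begin{lemma}\label{split}
Let $Y$ be a smooth complex projective variety with holomorphic one-forms $\omega_1,\dots,\omega_r$, and let $\pi_1(Y)$ act linearly on $V$. Let $(\nu_y)$ be an equivariant family of norms on the universal cover $\widetilde Y$ which is split near every point. Assume that for every $a$, either $\omega_a=\omega_1$ or $\dim q_{\omega_a-\omega_1}(Y)\ge2$. Then $V$ has a nonzero invariant subspace on which the commutator subgroup of $\pi_1(Y)$ has bounded image.
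\end{lemma}

\begin{proof}
Let $\eta_1=\omega_1,\eta_2,\dots,\eta_m$ be the distinct forms among the $\omega_a$, and let $h_i$ be a primitive of $\re\eta_i$ on $\widetilde Y$. Locally there is a decomposition $V=\bigoplus V_i$, orthogonal for every $\nu_y$, with
$$
\nu_y|_{V_i}\,=\,\mu_i+h_i(y)
$$
for fixed norms $\mu_i$. Let $\bigoplus V'_i$ be a second such decomposition on the same open set. The projection $V'_j\to V_i$ has additive operator norm $\mathrm{const}+h_i(y)-h_j(y)\le0$. For $i\ne j$ this is strictly negative, by the maximum principle. Hence the projections $V'_i\to V_i$ are isometries, and the maps that they induce on the groups
$$
B_{i,b}\,=\,\{\mu_i\le b\}/\{\mu_i<b\},\qquad b\in\mathbb R,
$$
satisfy the cocycle condition. So the $B_{i,b}$ form local systems on $\widetilde Y$, and these are constant.

The set $\Lambda_i=\{b\mid B_{i,b}\ne0\}$ is a nonempty union of at most $r$ cosets of $\ZZ$. It is invariant under the periods of $h_i$, so these periods lie in $\frac1{r!}\ZZ$.

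Cover $Y$ by finitely many small open sets, each relatively compact in an open set on which a decomposition has been chosen, and lift these data equivariantly to $\widetilde Y$. By compactness there is $\epsilon>0$ such that, on the overlaps, all the projections $V'_j\to V_i$ with $i\ne j$ have additive operator norm at most $-\epsilon$. We may also assume that distinct elements of each $\Lambda_i$ differ by more than $\epsilon$.

For $c\in\mathbb R$, let $\cF_c$ be the subsheaf of the constant sheaf $V$ on $\widetilde Y$ with stalks
$$
(\cF_c)_y\,=\,\{e\in V\mid\nu_y(e)<h_1(y)+c\}.
$$
Put $T_{i,b}=\{c-\epsilon\le b+h_i-h_1<c\}$. Each local decomposition gives an isomorphism
\begin{equation}\label{graded}
\cF_c/\cF_{c-\epsilon}\,\cong\,\bigoplus_i\,\bigoplus_{b\in\Lambda_i}(B_{i,b})_{T_{i,b}},
\end{equation}
where $B_T$ denotes the constant sheaf $B$ on $T$ extended by zero. By the choice of $\epsilon$, these isomorphisms agree on the overlaps, so \eqref{graded} holds on all of $\widetilde Y$.

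The sum in \eqref{graded} is locally finite. For $i=1$, the set $T_{i,b}$ is empty or equal to the simply connected space $\widetilde Y$, so the summand has no $H^1$. For $i\ne1$, the first cohomology of the summand is a group $H^1(Y_s,Y_t;B_{i,b})$ for the form $\eta_i-\eta_1$, and it vanishes by Lemma \ref{lefschetz}. Thus
$$
H^1(\widetilde Y,\cF_c/\cF_{c-\epsilon})=0\qquad\text{for all }c .
$$

Choose $c$ such that $[c-\epsilon,c)$ meets $\Lambda_1$. Then $\cF_c/\cF_{c-\epsilon}$ has a nonzero global section, and this lifts to compatible sections of $\cF_c/\cF_{c-n\epsilon}$ for all $n$. As $K$ is complete, they determine a nonzero vector $e(y)\in(\cF_c)_y$ at each point $y$. On a compact connected set the norms $\nu_y$ are uniformly equivalent. So on such a set $e(y)$ is locally constant, and hence constant, modulo any lattice in $V$. Therefore $e(y)$ is independent of $y$.

Consequently the subspace on which $\mu(e):=\sup_y(\nu_y(e)-h_1(y))$ is less than $+\infty$ is nonzero. It is invariant, and $\mu$ is a norm on it. An element of $\pi_1(Y)$ changes $\mu$ by a period of $h_1$, so the commutator subgroup preserves $\mu$.
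\end{proof}

\begin{proof}[Proof of Proposition \ref{top}]
For each pair $a<b$ with $\omega_a\ne\omega_b$, let $q_{ab}$ be the map $q_{\omega_a-\omega_b}$ on $Z$. Let $D_{ab}\subsetneq Z$ be the union of the finitely many fibers of $q_{ab}$ that meet the zero locus of $\omega_a-\omega_b$. Let $\Sigma'\subset Z$ be the union of the $D_{ab}$, the inverse image of $\Sigma$, and the locus where $Z\to M$ is not quasi-finite.

We construct a decreasing sequence of smooth subvarieties of $Z$, none of them contained in $\Sigma'$. Each has codimension one in the preceding one, and the image of its fundamental group in that of the preceding one is a normal subgroup. Start with $Y=Z$, and go through the pairs $a<b$ as follows.
\begin{itemize}
\item If $q_{ab}(Y)$ is a point, then $Y$ is disjoint from $D_{ab}$, and we keep $Y$.

\item If $q_{ab}(Y)$ is a curve, replace $Y$ by a connected component of a very general fiber of $q_{ab}|_Y$.

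\item If $\dim q_{ab}(Y)\ge2$, replace $Y$ by the inverse image of a very general hyperplane section of $q_{ab}(Y)$. This is smooth and connected, and its fundamental group surjects onto $\pi_1(Y)$ \cite[Theorem 1.1]{FL}.
\end{itemize}
After at most $r(r-1)/2$ replacements, $Y$ is disjoint from all the $D_{ab}$. By Lemma \ref{regular}, the norms are then split near every point of $Y$, and the same holds on every smooth subvariety of $Y$.

Next, suppose that for some $a$ the form $\eta=(\omega_a-\omega_1)|_Y$ satisfies $\dim q_\eta(Y)=1$. Replace $Y$ by a connected component of a very general fiber of $q_\eta$. On the new $Y$ we have $\omega_a=\omega_1$, so this can happen at most $r-1$ times. The total number of replacements is at most $c(r)$, and the final $Y$ satisfies the hypotheses of Lemma \ref{split}.

Let $\Delta\subset G(K)$ be Zariski dense and unbounded, and let $\Delta'$ be an infinite normal subgroup. Then $\Delta'$ is Zariski dense, because $G$ is almost simple. It is also unbounded. Otherwise it would span an order in $\mathrm{End}(V)$ normalized by $\Delta$, and $\Delta\subset\SL_r(K)$ would be bounded.

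The group $\rho(\pi_1(Z))$ has finite index in $\rho(\pi_1(M))$, so it is Zariski dense and unbounded. Suppose that $\rho(\pi_1(Y))$ is infinite. Applying the last paragraph along our sequence, we find that $\rho(\pi_1(Y))$ is Zariski dense and unbounded, and then that its commutator subgroup is also. But $V$ is then irreducible under $\pi_1(Y)$, so Lemma \ref{split} says that the commutator subgroup is bounded. This contradiction shows that $\rho(\pi_1(Y))$ is finite. Replacing $Y$ by a finite \'etale cover completes the proof.
\end{proof}

\end{document}
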